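\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{A Polyhedral Analysis of the Number of\\ Evolutionarily Stable Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest number of evolutionarily stable strategies (ESSs) in a game with $m$ pure strategies grows like $\gamma^m$, for a constant $\gamma\le 2$ whose value has been sought since the early 1990s. We prove that $\gamma\ge\sqrt{1+\sqrt2}=1.5537\ldots$, against the published record of $1.4933$. The bound comes from a general transfer principle: if a nondegenerate bimatrix game with $n$ strategies in total has $N$ Nash equilibria, stable or not, then $\gamma\ge N^{1/n}$. Our games combine strong congestion, which confines the population to a polyhedron, with a weak reinforcing externality, which holds it at a corner. The exact value of $\gamma$ remains open.
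\end{abstract}

\section{Introduction}

Evolutionary stability, introduced by Maynard Smith and Price (1973), is commonly regarded as a severe refinement of Nash equilibrium. Many games have no ESS, and the support of one ESS can never contain that of another. A game may nevertheless have exponentially many of them. Let $u_m$ be the largest number of ESSs of an $m\times m$ payoff matrix, and let
\[
\gamma=\liminf_{m\to\infty}u_m^{1/m}.
\]
The problem of finding this constant goes back to Vickers and Cannings (1988) and Broom, Cannings and Vickers (1993).\footnote{The limit exists; see Broom, Cannings and Vickers (1993) and Broom (2000). We do not use this fact.} The best published bounds that we know of are $1.4933\le\gamma\le2$, the lower one due to Bomze, Schachinger and Ullrich (2018).

In this paper we show that the Nash equilibria of any nondegenerate bimatrix game can be converted into ESSs, with no loss in the exponential rate. We work with an economy of activities in which a strong congestion cost fixes certain aggregates. The allocations with the right aggregates form a polyhedron, along which congestion exerts no force. A corner of this polyhedron is stable if a second, much weaker externality makes the activities that are idle there unattractive. The difficulty is that this externality must be linear in the allocation, and must serve exponentially many corners at once.

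We overcome this difficulty in three steps. First, we take many copies of the polyhedron, perturb each slightly, and discard some combinations of corners, at an arbitrarily small cost in the exponential rate. Weighted sums of \emph{arbitrary} functions of the corners then become approximately linear functions of the allocation. Next, we use the equilibrium conditions of the bimatrix game to pass these sums from copy to copy, so that each copy receives the costs that hold it at its corner. This gives the transfer principle, Propositions~\ref{p:main} and~\ref{p:nash}. Finally, we apply it to a pair of cyclic polytopes and obtain Proposition~\ref{p:bound}:
\[
u_m\ \ge\ \Bigl(\sqrt{1+\sqrt2}-o(1)\Bigr)^m .
\]
We do not improve the upper bound. Our payoff matrices are also not required to be symmetric, so we claim nothing about the number of local maxima of a quadratic form on the simplex.

Our work is closest to Bomze, Schachinger and Ullrich (2018) and to von Stengel (1999). The former exhibit a game of moderate order with many ESSs, and obtain an asymptotic bound by taking products. Stability is there verified in the building block. In our construction the building block need have no stability property, and stability appears only after the copies have been coupled. We can therefore start from von Stengel's games, which hold the record for the number of Nash equilibria. The combinatorial pattern behind the constant $1+\sqrt2$ is his; our contribution is to make it stable.

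Section~\ref{s:back} reviews the relevant earlier work. Section~\ref{s:model} sets out the model, and Section~\ref{s:eq} states the stabilization results. Section~\ref{s:count} draws the consequences for $\gamma$, and Section~\ref{s:concl} concludes.

\section{Background}\label{s:back}

We first recall what is known about the two counting problems, and then the origins of the techniques that we use.

\subsection{Counting evolutionarily stable strategies}

The supports of the ESSs of a game form an antichain (Bishop and Cannings, 1976). Sperner's theorem therefore gives $u_m\le\binom m{\lfloor m/2\rfloor}$, and $\gamma\le 2$. Vickers and Cannings (1988) began the study of which antichains occur. Broom, Cannings and Vickers (1993) obtained $\gamma\ge30^{1/9}\approx1.459$, and Broom (2000) refined the question by support size. The bound of Bomze, Schachinger and Ullrich (2018) is $15120^{1/24}\approx1.4933$. Further constructions appear in Bomze and Schachinger (2020); see Bishop, Broom and Southwell (2020) for a survey.

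\subsection{Counting Nash equilibria}

Von Stengel (1999) constructed nondegenerate $k\times k$ bimatrix games with $(1+\sqrt2-o(1))^k$ equilibria. Keiding (1997) derived an upper bound with base $3\sqrt3/2\approx2.598$ from the Upper Bound Theorem of McMullen (1970). For recent work see Ickstadt, Theobald and von Stengel (2026). The usual symmetrization, in which chance assigns the two roles, does not turn these equilibria into ESSs: only the strict, and hence pure, equilibria survive it (Selten, 1980).

\subsection{Products and perturbations}

Steering a long chain of small linear programs through the digits of one parameter is familiar from Murty (1980) and from the deformed products of Amenta and Ziegler (1999). Two other devices come from fast matrix multiplication: extracting a high-order term of a perturbation after the lower-order terms cancel (Bini, 1980), and restricting a large power to words with prescribed letter counts (Coppersmith and Winograd, 1990). We borrow these ideas, but our proofs use no results from those papers.

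\section{A model of congestion and reinforcement}\label{s:model}

We write $[n]=\{1,\dots,n\}$. For a matrix $C$ and an index set $F$, the matrix $C_F$ consists of the columns of $C$ in $F$. A square matrix $Q$, symmetric or not, is \emph{positive definite} if $z^\top Qz>0$ for all $z\ne0$.

\subsection{Equilibrium concept}

A mixed strategy $p$ is an ESS of the payoff matrix $\Gamma$ if every mixed strategy $q\ne p$ satisfies $q^\top\Gamma p\le p^\top\Gamma p$ and, in case of equality, $q^\top\Gamma q<p^\top\Gamma q$.

It is convenient to drop the constraint that the population has mass one. A \emph{cost system} of order $n$ is a pair $Q\in\R^{n\times n}$, $c\in\R^n$. When the activities are run at levels $x\in\R^n_+$, their net costs are $s=Qx+c$. An allocation $x$ with support $S$ is \emph{stable} if
\[
s_j=0\ \ (j\in S),\qquad s_j>0\ \ (j\notin S),\qquad Q_{SS}\text{ is positive definite}.
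\]
The following standard reduction combines the criterion of Haigh (1975) with a product construction like that of Broom, Cannings and Vickers (1993).

\begin{proposition}\label{p:game}
If a cost system of order $n$ has $N\ge1$ stable allocations, then $u_m\ge N^{\lfloor (m-1)/n\rfloor}$ for all $m>n$. Hence $\gamma\ge N^{1/n}$.
\end{proposition}

\subsection{Corners and prices}

Let $X\subset\R^n$ be an affine subspace of dimension $d$, with $1\le d<n$, and let $\cF$ be a nonempty family of $d$-element subsets of $[n]$. We call $(X,\cF)$ a \emph{corner family} if for each $F\in\cF$:
\begin{enumerate}
\item the map $x\mapsto x_F$ is a bijection from $X$ to $\R^d$;
\item the point $x^F(X)$ of $X$ that vanishes on $F$ is positive outside $F$.
\end{enumerate}
Thus $x^F(X)$ is a vertex of $X\cap\R^n_+$, and $F$ is its set of idle activities.

A \emph{cost profile} assigns to each $F\in\cF$ a vector $s^F\in\R^n$ that is positive on $F$ and zero elsewhere. The corner family is \emph{priced} if there are a cost profile, a matrix $C\in\R^{d\times n}$ and an affine map $Z:\R^n\to\R^d$ such that
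\begin{equation}\label{e:priced}
C_F\text{ is invertible}\quad\text{and}\quad Cs^F=Z\bigl(x^F(X)\bigr)\qquad\text{for all }F\in\cF .
\end{equation}

Let $V\in\R^{d\times n}$ be a matrix whose rows form a basis of the direction space of $X$. Every $V_F$ is invertible. If (\ref{e:priced}) holds with $C=V$, then the costs of moving along $X$ are an affine function of the allocation, and strong congestion across $X$ makes all the corners stable. In general $C$ is unrelated to $V$, and (\ref{e:priced}) says nothing about stability. Our task is to replace $C$ by $V$.

\subsection{Copies and readable information}

For a finite set $I$ and a nonempty set of \emph{words} $\cW\subset\cF^I$, the pair $(X^I,\cW)$ is again a corner family. Here we identify a word $w$ with the set of coordinates $\{(i,j):i\in I,\ j\in w_i\}$. Similarly, $(TX,\cF)$ is a corner family whenever the affine map $T:\R^n\to\R^n$ is close enough to the identity.

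A map $h:\cF\to\R^q$ is \emph{readable} if there are affine maps $T_\nu\to\mathrm{id}$ and affine maps $Z_\nu:\R^n\to\R^q$ with
\[
Z_\nu\bigl(x^F(T_\nu X)\bigr)\longrightarrow h(F)\qquad\text{for all }F\in\cF .
\]
The coefficients of $Z_\nu$ may tend to infinity. Any affine image of a readable map is readable.

\subsection{Networks}

Fix a priced corner family. Write $v_r$ and $c_r$ for the $r$th rows of $V$ and $C$. For $0\le r\le d$, let $H_r$ be the matrix with rows $v_1,\dots,v_r,c_{r+1},\dots,c_d$, so that $H_0=C$ and $H_d=V$.

\begin{assumption}\label{a:gen}
The matrix $(H_r)_F$ is invertible for all $r$ and all $F\in\cF$.
\end{assumption}

This entails no loss of generality. We may replace $(C,Z)$ by $(KC,KZ)$ for any invertible $d\times d$ matrix $K$. Each $\det (H_r)_F$ then becomes a polynomial in $K$ that is nonzero at $K=V_FC_F^{-1}$, so a generic $K$ satisfies all the conditions.

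A \emph{network of stage $r$} consists of an integer $M\ge1$, a nonempty set $\cW\subset\cF^M$, a cost profile $(s^w)$ for $(X^M,\cW)$, and a matrix $G$ made of $M\times M$ blocks of size $d\times n$, such that:
\begin{enumerate}
\item[(N1)] $G$ is block lower triangular, its diagonal blocks equal $H_r$, and its other blocks vanish in rows $r+1,\dots,d$;
\item[(N2)] the map $w\mapsto Gs^w$ is readable for $(X^M,\cW)$.
\end{enumerate}
The \emph{rate} of the network is $M^{-1}\log|\cW|$. The priced family itself is a network of stage $0$, with $M=1$ and rate $\log|\cF|$.

\section{Equilibrium results}\label{s:eq}

We now pass from stage $0$ to stage $d$, and from there to stable allocations. All proofs are collected in the Appendix.

\subsection{Reading weighted sums}

In a grid $\{0,\dots,\Lambda-1\}^P$, a \emph{$p$-line} is a set of $\Lambda$ points that agree in all coordinates except the $p$th.

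\begin{proposition}\label{p:read}
Let $(X,\cF)$ be any corner family, let $P\ge1$ be an integer, and let $\beta>0$. There are a grid $I=\{0,\dots,\Lambda-1\}^P$ and a nonempty set $\cC\subset\cF^I$ with
\[
\log|\cC|\ge|I|\,(\log|\cF|-\beta)
\]
and the following property. For every readable map $h$ on $\cF$, all functions $g_1,\dots,g_P:\cF\to\R$ and all nonzero reals $\lambda_1,\dots,\lambda_P$, the map that lists
\[
h(w_i)\quad(i\in I)\qquad\text{and}\qquad\sum_{i\in\ell}\lambda_p^{\,i_p}g_p(w_i)\quad(p\in[P],\ \ell\text{ a $p$-line})
\]
is readable for $(X^I,\cC)$.
\end{proposition}

To see the mechanism, suppose that every word of $\cC$ uses each corner equally often along some line. The sum of the allocations along that line is then constant. If each copy is perturbed by a different small amount, the variation in this sum comes entirely from the perturbations, and can be magnified. The way a corner responds to a perturbation reveals which constraints bind there, and high-order responses identify the corner completely.

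The order of the quantifiers matters. The grid and the set $\cC$ are chosen before the $g_p$ and $\lambda_p$, which may therefore depend on the size of the grid.

\subsection{Stabilization}

Proposition~\ref{p:read} supplies one number per line, whereas each copy needs $d$ numbers of its own. The next result distributes the information.

\begin{proposition}\label{p:step}
Suppose that Assumption~\ref{a:gen} holds, and let $1\le r\le d$ and $\beta>0$. If there is a network of stage $r-1$ with rate $\rho$, then there is a network of stage $r$ with rate at least $\rho-\beta$.
\end{proposition}

The intuition is that of reading a number digit by digit. We prescribe $v_rs$ in the first copy of a line to be a weighted sum, whose leading term is the value that this copy needs. The small remainder shows up as a violation of the copy's pricing equation for $c_rs$. We magnify the violation and hand it to the second copy, and so on. Each copy multiplies the remainder by a factor that depends on its corner. Because we replace only one row at a time, these factors are scalars. Their product over a block of copies thus depends only on how often each corner occurs, which we can fix in advance.

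\begin{proposition}\label{p:stable}
If there is a network of stage $d$ with $M$ copies and word set $\cW$, then some cost system of order $Mn$ has at least $|\cW|$ stable allocations.
\end{proposition}

At stage $d$ influence runs only from earlier to later copies. A change in the units of cost makes it as weak as we like, and we are close to the case $C=V$. Together, the preceding propositions give our main result.

\begin{proposition}\label{p:main}
Every priced corner family $(X,\cF)$ in $\R^n$ satisfies $\gamma\ge|\cF|^{1/n}$.
\end{proposition}

\section{The number of evolutionarily stable strategies}\label{s:count}

\subsection{From Nash equilibria to stable strategies}

A bimatrix game is \emph{nondegenerate} if no mixed strategy has more pure best replies than the size of its support.

\begin{proposition}\label{p:nash}
If a nondegenerate $d\times k$ bimatrix game has $N$ Nash equilibria, then $\gamma\ge N^{1/(d+k)}$.
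\end{proposition}

Counted per pure strategy and on the exponential scale, ESSs can therefore be at least as numerous as the unrefined equilibria of nondegenerate bimatrix games. Any future improvement of the lower bound for those games carries over to $\gamma$.

\subsection{An explicit bound}

Let $D_a$ be the number of binary strings with $2a$ zeros and $2a$ ones that are concatenations of the blocks $00$, $11$ and $1001$. These are the central Delannoy numbers. Following von Stengel (1999), we realize the strings on two cyclic polytopes whose labels differ by a swap of neighbors.

\begin{proposition}\label{p:bound}
For every $a\ge1$ we have $\gamma\ge D_a^{1/(4a)}$. Consequently
\[
\gamma\ \ge\ \sqrt{1+\sqrt2}\ =\ 1.5537\ldots
\]
\end{proposition}

\begin{table}[ht]
\caption{Lower bounds on $\gamma$ from Proposition~\ref{p:bound}.}\label{t:bounds}
\begin{center}
\begin{tabular}{|r|r|c|}\hline\hline
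$a$ & $D_a$ & $D_a^{1/(4a)}$\\\hline
5 & 1{,}683 & 1.450\\
10 & 8{,}097{,}453 & 1.488\\
12 & 251{,}595{,}969 & 1.496\\
15 & 44{,}642{,}381{,}823 & 1.505\\
$\infty$ & & 1.554\\\hline\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{t:bounds} shows that the previous record is passed by $a=12$. Note that $4a$ is the size of the building block only. The games that we construct from it are enormously larger, and we set no new record at small orders.

\section{Conclusion}\label{s:concl}

We have shown that the equilibria of a nondegenerate bimatrix game can be made evolutionarily stable at no exponential cost, by coupling many copies of a polyhedron through a weak linear externality. This raises the lower bound on the growth constant from $1.4933$ to $1.5537$.

The result falls short of determining $\gamma$, and the method has a ceiling. By the Upper Bound Theorem (McMullen, 1970), a polyhedron with $n$ facets has $O(\varphi^n)$ vertices, where $\varphi\approx1.618$ is the golden ratio. Since powers of corner families are corner families, Proposition~\ref{p:main} cannot give more than $\varphi$. There may be room below this ceiling, as our applications use (\ref{e:priced}) only with a constant map $Z$. Two further questions are whether symmetric payoff matrices can match our bound, and whether $\gamma<2$.

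\appendix
\section{Proofs}

\noindent PROPOSITION \ref{p:game}
\begin{proof}
Take the direct sum of $\lfloor(m-1)/n\rfloor$ copies of the cost system, and add activities of constant cost $1$, with no effect on the others, until the order is $m-1$. The resulting system $(Q,c)$ has at least $N^{\lfloor(m-1)/n\rfloor}$ stable allocations. There is at most one for each support, so we can choose $\kappa>0$ with $\kappa\sum_jx_j<1$ for all of them.

Define a game on the strategies $0,1,\dots,m-1$. Row $0$ of $\Gamma$ is zero, and
\[
\Gamma_{j0}=-c_j,\qquad\Gamma_{jk}=-c_j-Q_{jk}/\kappa\qquad(j,k\ge1).
\]
For a stable allocation $x$ with support $S$, let $p=(1-\kappa\sum_jx_j,\ \kappa x)$. Then $\Gamma p=(0,-s)$, so the best replies to $p$ are the strategies $q$ supported in $\{0\}\cup S$, and $p$ is one of them. For such a $q\ne p$, put $z=q-p$. We have $z^\top\Gamma p=0$ and $\sum_jz_j=0$, and hence $z_S\ne0$. Therefore
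\[
p^\top\Gamma q-q^\top\Gamma q=-z^\top\Gamma z=z_S^\top Q_{SS}z_S/\kappa>0 .
\]
Thus $p$ is an ESS, and distinct allocations give distinct strategies.
\end{proof}

\bigskip
For Proposition~\ref{p:read} we need a lemma on the perturbations of a single copy.

\begin{lemma}\label{l:coef}
Let $(X,\cF)$ be a corner family of dimension $d$, let $D=(d+1)^{|\cF|}$, and let $g_1,\dots,g_P:\cF\to\R$. Consider real variables $\tau=(\tau_{p,\alpha})$, with $p\in[P]$ and $0\le\alpha<D$. For $\tau$ near $0$ there are affine maps $T_\tau:\R^n\to\R^n$, continuous in $\tau$ with $T_0=\mathrm{id}$, and affine functions $Z_{p,\tau}:\R^n\to\R$, with the following property. For every $p$ and every $E\in\cF$, the function
\[
f_p(E,\tau)=Z_{p,\tau}\bigl(x^E(T_\tau X)\bigr)
\]
is analytic at $\tau=0$, and its Taylor coefficient at the monomial $\prod_\alpha\tau_{p,\alpha}$ is $g_p(E)$.
\end{lemma}

\begin{proof}
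Enumerate each $F\in\cF$ as $j(F,1),\dots,j(F,d)$. For $\xi\in\R^n$, let the symbol $\xi_{j(F,0)}$ stand for the constant $1$. Introduce auxiliary variables $\vartheta_{p,F,r}$ for $p\in[P]$, $F\in\cF$ and $r\in[d+1]$. With $e_j$ the $j$th unit vector, put
\[
T\xi=\xi-\sum_{p,F}\sum_{r=1}^d\vartheta_{p,F,r}\,\xi_{j(F,r-1)}\,e_{j(F,r)},
\qquad
Z_p(x)=\sum_Fg_p(F)\,\vartheta_{p,F,d+1}\,(T^{-1}x)_{j(F,d)} .
\]
For $\vartheta$ near $0$ there is a unique $\xi^E\in X$ with $(T\xi^E)_E=0$. It is analytic in $\vartheta$ by Cramer's rule, and $x^E(TX)=T\xi^E$. Hence
\begin{equation}\label{e:f}
Z_p\bigl(x^E(TX)\bigr)=\sum_Fg_p(F)\,\vartheta_{p,F,d+1}\,\xi^E_{j(F,d)} .
\end{equation}

Fix $p$ and $F$. To find the coefficient of $\prod_{r=1}^{d+1}\vartheta_{p,F,r}$ in (\ref{e:f}), set all other variables to zero. The equations for $\xi=\xi^E\in X$ become
\[
\xi_{j(F,r)}=\vartheta_{p,F,r}\,\xi_{j(F,r-1)}\quad\text{if }j(F,r)\in E,\qquad\qquad\xi_j=0\quad\text{if }j\in E\setminus F .
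\]
If $E\ne F$, then some $j(F,r)$ lies outside $E$, as the two sets have equal size. The variable $\vartheta_{p,F,r}$ then does not occur, and the coefficient is $0$. If $E=F$, then $\xi_{j(F,d)}=\prod_{r\le d}\vartheta_{p,F,r}$, and the coefficient is $g_p(E)$.

Now identify the $D$ indices $\alpha$ with the maps $\cF\to[d+1]$, and define $T_\tau$ and $Z_{p,\tau}$ by substituting
\[
\vartheta_{p,F,r}=\prod_{\alpha:\ \alpha(F)=r}\tau_{p,\alpha}.
\]
These products are nonempty, so $T_0=\mathrm{id}$. A monomial in $\vartheta$ becomes $\prod_\alpha\tau_{p,\alpha}$ exactly when all its factors have first index $p$ and their sets $\{\alpha:\alpha(F)=r\}$, counted with multiplicity, partition the set of all $\alpha$. Two such sets with different $F$ always intersect. The monomials in question are therefore precisely $\prod_{r=1}^{d+1}\vartheta_{p,F,r}$, one for each $F\in\cF$. Their coefficients add up to $g_p(E)$.
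\end{proof}

\bigskip
\noindent PROPOSITION \ref{p:read}
\begin{proof}
\emph{The words.} Let $N=|\cF|$, $D=(d+1)^N$ and $\Lambda=L^D$, for an integer $L\ge2$. Write each coordinate of $i\in I$ in base $L$, as $i_p=\sum_\alpha i_{p,\alpha}L^\alpha$. A \emph{$(p,\alpha)$-fibre} is a set of $L$ points that agree in all digits except $i_{p,\alpha}$. There are $PD|I|/L$ fibres in all. For each $\alpha$, every $p$-line is a disjoint union of $(p,\alpha)$-fibres.

Call two words of $\cF^I$ equivalent if, on every fibre, each member of $\cF$ occurs equally often in both. Let $\cC$ be a largest equivalence class. There are at most $(L+1)^{NPD|I|/L}$ classes, so
\[
\log|\cC|\ge|I|\Bigl(\log N-\frac{NPD\log(L+1)}L\Bigr).
\]
Fix $L$ so large that the fraction is at most $\beta$. These choices do not involve $h$, $g_p$ or $\lambda_p$.

\emph{The perturbation.} Let $h$, $g_p$ and $\lambda_p$ be given. Choose an affine map $T'$ as close to the identity as desired, and an affine map $Z'$ such that $Z'(x^F(T'X))$ is as close to $h(F)$ as desired for all $F$. Apply Lemma~\ref{l:coef} to $(T'X,\cF)$, which has the same $d$ and $N$. For small $\eta>0$, perturb copy $i$ of $X$ by $T_{\tau(i)}T'$, where
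\[
\tau_{p,\alpha}(i)=\eta\,\lambda_p^{\,i_{p,\alpha}L^\alpha},\qquad\text{so that}\qquad\prod_\alpha\tau_{p,\alpha}(i)=\eta^D\lambda_p^{\,i_p}.
\]
As $\eta\to0$ these maps tend to $T'$. Thus $Z'$, applied to copy $i$, still approximates $h(w_i)$.

\emph{The sums.} Fix a $p$-line $\ell$. For $B\subset\{0,\dots,D-1\}$, let $\tau^B(i)$ be obtained from $\tau(i)$ by setting $\tau_{p,\alpha}=0$ for $\alpha\in B$. Inclusion--exclusion over $B$ keeps exactly the Taylor terms that are divisible by $\prod_\alpha\tau_{p,\alpha}$. By Lemma~\ref{l:coef},
\begin{equation}\label{e:ie}
\sum_B(-1)^{|B|}f_p\bigl(E,\tau^B(i)\bigr)=\eta^D\lambda_p^{\,i_p}g_p(E)+O(\eta^{D+1}).
\end{equation}
If $\alpha\in B$, then $\tau^B(i)$ is constant on each $(p,\alpha)$-fibre. By the definition of $\cC$, the sum $\sum_{i\in\ell}f_p(w_i,\tau^B(i))$ then has the same value for all $w\in\cC$. Summing (\ref{e:ie}) over $i\in\ell$ with $E=w_i$, we find a number $k_{\ell,\eta}$, independent of $w\in\cC$, such that
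\[
\eta^{-D}\Bigl(\sum_{i\in\ell}f_p\bigl(w_i,\tau(i)\bigr)-k_{\ell,\eta}\Bigr)=\sum_{i\in\ell}\lambda_p^{\,i_p}g_p(w_i)+O(\eta).
\]
The left side is an affine function, with coefficients independent of $w$, of the corner of the perturbed product that belongs to $w$. The same perturbation serves all $p$ and all $\ell$. There are finitely many lines and words, so taking $\eta$ small completes the proof.
\end{proof}

\bigskip
\noindent PROPOSITION \ref{p:step}
\begin{proof}
Let $(M,\cW,(s^w),G)$ be the network of stage $r-1$, and put $h(w)=Gs^w$. For $s\in\R^{Mn}$ and $p\in[M]$, write $s^{(p)}\in\R^n$ for the part of $s$ in copy $p$. By (N1), row $(p,r)$ of $G$ is the functional $s\mapsto c_rs^{(p)}$.

\emph{Step 1: the response of the old network.} The matrix $G_w$ is block triangular, and its diagonal blocks are invertible by Assumption~\ref{a:gen}. For $z\in\R^M$, let $s(w,z)$ be the unique vector supported in $w$ with
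\begin{equation}\label{e:resp}
G\,s(w,z)=h(w)+\sum_pz_p\,e_{(p,r)} .
\end{equation}
Since $s(w,0)=s^w$, there is $\delta>0$ such that $s(w,z)$ is positive on $w$ whenever $w\in\cW$ and $\|z\|_\infty\le\delta$. By triangularity we can write
\begin{equation}\label{e:psi}
v_r\,s(w,z)^{(p)}=g_p(w)+\sum_{q\le p}\psi_{pq}(w)\,z_q .
\end{equation}
Here $\psi_{pp}(w)\ne0$. Indeed, with $F=w_p$, it equals $(v_r)_F$ applied to the nonzero vector $((H_{r-1})_F)^{-1}e_r$. All the other rows of $(H_r)_F$ annihilate this vector, and $(H_r)_F$ is invertible. Fix a number $K\ge1$ that bounds all $|g_p(w)|$, $|\psi_{pq}(w)|$ and $1/|\psi_{pp}(w)|$.

\emph{Step 2: the new words.} Classify the tuples in $\cW^b$ by how often each member of $\cW$ occurs, and let $\cU$ be a largest class. Then $|\cU|\ge|\cW|^b/(b+1)^{|\cW|}$. Fix $b$ so large that $\log|\cU|\ge Mb(\rho-\beta/2)$. The nonzero number
\[
\pi_p=\prod_{k=1}^b\psi_{pp}(\omega_k)
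\]
is the same for all $\omega=(\omega_1,\dots,\omega_b)\in\cU$.

Apply Proposition~\ref{p:read} to the corner family $(X^{Mb},\cU)$, with $P=M$ and with $\beta/2$ in place of $\beta$. This gives $\Lambda$, $I$ and $\cC$. Put $J=I\times[b]$, and regard $\cC$ as a subset of $\cW^J$, with elements $\mathbf w=(\mathbf w_j)_{j\in J}$. The new network will have the $M|J|$ copies $(p,j)\in[M]\times J$ and the word set $\cC$. Its rate is at least $\rho-\beta$.

For a $p$-line $\ell\subset I$, order the pairs $(i,k)\in\ell\times[b]$ first by $i_p$ and then by $k$. Call the resulting sequence $j_1,\dots,j_R$ a \emph{$p$-chain}; its length is $R=\Lambda b$. For each $p$, the $p$-chains partition $J$.

\emph{Step 3: the signals.} Choose positive numbers $\varepsilon_M,\varepsilon_{M-1},\dots,\varepsilon_1$, in this order, with
\begin{equation}\label{e:eps}
\varepsilon_M\le\min\Bigl\{\frac1{2K},\frac\delta{3K}\Bigr\},\qquad
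3MKR\,(K/\varepsilon_p)^R\,\varepsilon_{p-1}\le1\quad(2\le p\le M).
\end{equation}
In particular $\varepsilon_1\le\dots\le\varepsilon_M$. To each $p$-chain attach the signal
\[
t(\mathbf w)=\sum_{l=1}^R\varepsilon_p^{\,l-1}\Bigl(\prod_{k<l}\psi_{pp}(\mathbf w_{j_k})\Bigr)g_p(\mathbf w_{j_l}).
\]
Grouping the terms in blocks of $b$, we get $t(\mathbf w)=\sum_{i\in\ell}\lambda_p^{\,i_p}\,\hat g_p(\mathbf w_{(i,1)},\dots,\mathbf w_{(i,b)})$, where
\[
\lambda_p=\varepsilon_p^{\,b}\pi_p\ne0,\qquad
\hat g_p(\omega)=\sum_{l=1}^b\varepsilon_p^{\,l-1}\Bigl(\prod_{k<l}\psi_{pp}(\omega_k)\Bigr)g_p(\omega_l).
\]
The map $\omega\mapsto(h(\omega_1),\dots,h(\omega_b))$ is readable on $\cU$, by perturbing each factor separately. Proposition~\ref{p:read} now shows that
\begin{equation}\label{e:joint}
\text{the list of all }h(\mathbf w_j)\text{ and all signals }t(\mathbf w)\text{ is readable on }\cC .
\end{equation}

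\emph{Step 4: the new cost profile.} Fix $\mathbf w\in\cC$. By induction on $p$ we define numbers $z_{p,j}$, for $j\in J$, with
\begin{equation}\label{e:small}
|z_{p,j}|\le3K\varepsilon_p .
\end{equation}
Take a $p$-chain $j_1,\dots,j_R$ with signal $t(\mathbf w)$, and put $\zeta_l=\sum_{q<p}\psi_{pq}(\mathbf w_{j_l})\,z_{q,j_l}$. Define $y_1,\dots,y_{R+1}$ by
\begin{equation}\label{e:rec}
y_1=t(\mathbf w),\qquad y_l=g_p(\mathbf w_{j_l})+\zeta_l+\varepsilon_p\,\psi_{pp}(\mathbf w_{j_l})\,y_{l+1}\quad(1\le l\le R),
\end{equation}
and set $z_{p,j_l}=\varepsilon_py_{l+1}$.

To check (\ref{e:small}), let $\bar y$ solve the same recursion without the terms $\zeta_l$, backwards from $\bar y_{R+1}=0$. Then $\bar y_1=t(\mathbf w)=y_1$. Also $|\bar y_l|\le2K$ for all $l$, because $K\varepsilon_p\le1/2$. Subtracting the two recursions gives
\[
|y_{l+1}-\bar y_{l+1}|\le(K/\varepsilon_p)\bigl(|y_l-\bar y_l|+|\zeta_l|\bigr),
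\]
and so $|y_l-\bar y_l|\le R(K/\varepsilon_p)^R\max_k|\zeta_k|$ for $l\le R+1$. If $p=1$, all $\zeta_k$ vanish. If $p>1$, the induction hypothesis gives $|\zeta_k|\le3MK^2\varepsilon_{p-1}$, and (\ref{e:eps}) yields $|y_l-\bar y_l|\le K$. In both cases $|y_l|\le3K$, which proves (\ref{e:small}).

Let $s^{\mathbf w}$ consist of the vectors $s_j=s\bigl(\mathbf w_j,(z_{p,j})_{p\in[M]}\bigr)$, for $j\in J$. As $3K\varepsilon_p\le\delta$, this defines a cost profile. By (\ref{e:resp}), (\ref{e:psi}) and (\ref{e:rec}), along every $p$-chain we have
\begin{equation}\label{e:io}
v_r\,s_{j_l}^{(p)}=y_l,\qquad c_r\,s_{j_l}^{(p)}=h_{(p,r)}(\mathbf w_{j_l})+\varepsilon_p\,y_{l+1}.
\end{equation}

\emph{Step 5: the new matrix.} Start from the direct sum of $|J|$ copies of $G$. Along each $p$-chain, replace row $r$ of copy $(p,j_l)$ by the functional
\[
v_r\,s_{j_1}^{(p)}\quad\text{if }l=1,\qquad\qquad v_r\,s_{j_l}^{(p)}-\varepsilon_p^{-1}c_r\,s_{j_{l-1}}^{(p)}\quad\text{if }l>1 .
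\]
Call the result $G'$. Its diagonal blocks are $H_r$, and its other blocks vanish in rows $r+1,\dots,d$. Order the copies $(p,j)$ first by $p$ and then by the position of $j$ in its $p$-chain, breaking ties arbitrarily. The rows of copy $(p,j_l)$ involve only that copy, the copies $(q,j_l)$ with $q<p$, and the copy $(p,j_{l-1})$. Thus $G'$ is block lower triangular, and (N1) holds.

By (\ref{e:io}), the replaced rows take at $s^{\mathbf w}$ the values $t(\mathbf w)$ and $-\varepsilon_p^{-1}h_{(p,r)}(\mathbf w_{j_{l-1}})$, respectively. By (\ref{e:resp}), every other row takes the value of the corresponding entry of $h(\mathbf w_j)$. Hence $G's^{\mathbf w}$ is a fixed linear image of the list in (\ref{e:joint}), and (N2) holds.
\end{proof}

\bigskip
\noindent PROPOSITION \ref{p:stable}
\begin{proof}
Let $G_0$ be the block diagonal matrix with $M$ blocks $V$. Write $X^M=\{x:Ax=b\}$, where the $M(n-d)$ rows of $A$ form a basis of $\ker G_0$. For $w\in\cW$, let $S=S(w)$ be the set of coordinates outside $w$. The square matrix $A_S$ is invertible, because no nonzero direction of $X^M$ vanishes on $w$.

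\emph{Changing units.} For $\theta>0$, multiply the part of $s^w$ in copy $p$ by $\theta^p$, and multiply block $(p,q)$ of $G$ by $\theta^{p-q}$, obtaining $G_\theta$. This multiplies part $p$ of $Gs^w$ by $\theta^p$, so (N2) is preserved. By (N1), $G_\theta\to G_0$ as $\theta\to0$. Since $G_0$ has full row rank,
\[
U=\bigl(\mathrm{Id}-G_\theta^\top(G_\theta G_\theta^\top)^{-1}G_\theta\bigr)A^\top\longrightarrow A^\top .
\]
Let $U^S$ consist of the rows of $U$ in $S$. Then $U^SA_S$ tends to the positive definite matrix $A_S^\top A_S$. Fix $\theta$ so small that $U^SA_S$ is positive definite for all $w\in\cW$. The columns of $U$ are then independent, and so form a basis of $\ker G_\theta$. From now on, $G$ and $s^w$ denote the rescaled objects.

\emph{Reading the costs.} By (N2) there are an affine map $T$ arbitrarily close to the identity and an affine map $Z$ such that, with $\tilde x^w=x^w(TX^M)$, the vector $Z(\tilde x^w)$ is arbitrarily close to $Gs^w$ for all $w$. Write $TX^M=\{x:\tilde Ax=\tilde b\}$ with $\tilde A$ close to $A$. Let $\tilde s^w$ be the vector supported in $w$ with $G\tilde s^w=Z(\tilde x^w)$; it is close to $s^w$. Fix $T$ and $Z$ so that, for all $w$, the matrix $U^S\tilde A_S$ is positive definite, $\tilde x^w$ is positive on $S$, and $\tilde s^w$ is positive on $w$.

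Compose $Z$ with a right inverse of $G$ to get an affine map $x\mapsto Bx+c$ with $G(Bx+c)=Z(x)$. Then $\tilde s^w-B\tilde x^w-c$ lies in $\ker G$, so there are vectors $y^w$ with
\begin{equation}\label{e:decomp}
\tilde s^w=Uy^w+B\tilde x^w+c .
\end{equation}

\emph{Adding congestion.} For $\mu>0$ consider the cost system
\[
s=\mu^{-1}U(\tilde Ax-\tilde b)+Bx+c .
\]
For each $w$ consider the linear equations in $(x_S,y)$
\[
\tilde A_Sx_S-\mu y=\tilde b,\qquad B_{SS}x_S+U^Sy=-c_S .
\]
At $\mu=0$ their matrix is block triangular, with invertible diagonal blocks $\tilde A_S$ and $U^S$. By (\ref{e:decomp}), the solution is then $(\tilde x^w_S,y^w)$. For small $\mu>0$ there is therefore a unique solution, which tends to this one as $\mu\to0$.

Extend $x_S$ by zeros to a vector $x$. Its costs are $s=Uy+Bx+c$, which vanish on $S$ and tend to $\tilde s^w$. For small $\mu$, then, $x$ is positive on $S$ and $s$ is positive on $w$. Moreover $Q_{SS}=\mu^{-1}U^S\tilde A_S+B_{SS}$ is positive definite for small $\mu$. A single $\mu$ works for all $w\in\cW$, and gives $|\cW|$ stable allocations with distinct supports.
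\end{proof}

\bigskip
\noindent PROPOSITION \ref{p:main}
\begin{proof}
We may impose Assumption~\ref{a:gen}. Starting from the network of stage $0$, apply Proposition~\ref{p:step} $d$ times. This gives a network of stage $d$ with rate at least $\log|\cF|-d\beta$. By Propositions~\ref{p:stable} and~\ref{p:game},
\[
\log\gamma\ge\frac{\log|\cW|}{Mn}\ge\frac{\log|\cF|-d\beta}n .
\]
Now let $\beta\to0$.
\end{proof}

\bigskip
\noindent PROPOSITION \ref{p:nash}
\begin{proof}
Let $A,B\in\R^{d\times k}$ be the payoff matrices, which we may take to be positive. Put $n=d+k$, $C=[\,\mathrm{Id}\ \ A\,]$, and
\[
X=\{(\xi,\ \mathbf 1-B^\top\xi):\xi\in\R^d\},\qquad
Y=\{(\mathbf 1-A\eta,\ \eta):\eta\in\R^k\}=\{s:Cs=\mathbf 1\}.
\]
By nondegeneracy, a nonnegative point of $X$ has at most $d$ zero coordinates, and a nonnegative point of $Y$ has at most $k$.

Given a Nash equilibrium, divide each player's strategy by the opponent's payoff to obtain $\xi$ and $\eta$. The corresponding points $x\in X$ and $s\in Y$ are nonnegative, and $x_js_j=0$ for all $j$. Hence the zero set $F$ of $x$ has exactly $d$ elements, and $s$ is positive exactly on $F$.

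If a nonzero direction of $X$ vanished on $F$, we could move $x$ along it, or against it, until a further coordinate first became zero. This would give a nonnegative point with more than $d$ zeros. Thus $x\mapsto x_F$ is a bijection from $X$ to $\R^d$. The same argument in $Y$ shows that no nonzero vector of $\ker C$ is supported in $F$, so $C_F$ is invertible. In particular $F$ determines $x$ and $s$, and hence the equilibrium. The $N$ sets $F$ form a priced corner family with $Z\equiv\mathbf 1$, and Proposition~\ref{p:main} applies.
\end{proof}

\bigskip
\noindent PROPOSITION \ref{p:bound}
\begin{proof}
Let $n=4a$ and $d=2a$. Let $\sigma$ be the permutation of $[n]$ that swaps $2i-1$ and $2i$ for every $i$. With $f$ ranging over the monic real polynomials of degree $2a$, put
\[
X=\bigl\{(f(j))_{j\in[n]}\bigr\},\qquad Y=\bigl\{(f(\sigma(j)))_{j\in[n]}\bigr\}.
\]
Both are affine subspaces of dimension $2a$. By polynomial interpolation, any $2a$ of the coordinates give a bijection from either space to $\R^{2a}$. Write $Y=\{s:Cs=c\}$ with $C\in\R^{2a\times4a}$. No nonzero vector of $\ker C$ has $2a$ zeros, so $C_F$ is invertible whenever $|F|=2a$.

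Let $\cF$ consist of the zero sets of the $D_a$ strings. Each $F\in\cF$ is a disjoint union of pairs $\{i,i+1\}$. The polynomial $\prod_{i\in F}(t-i)$ is therefore positive at every integer outside $F$, and $(X,\cF)$ is a corner family.

All blocks have even length, so $\sigma$ turns $00$, $11$ and $1001$ into $00$, $11$ and $0110$. Hence, with $S=[n]\setminus F$, the set $\sigma(S)$ is also a disjoint union of adjacent pairs. The polynomial $\prod_{i\in S}(t-\sigma(i))$ thus gives a point $s^F\in Y$ that vanishes on $S$ and is positive on $F$. The family is priced with $Z\equiv c$, and Proposition~\ref{p:main} gives $\gamma\ge D_a^{1/(4a)}$.

A string determines its blocks, since the first two letters of a block identify it. If $1001$ occurs $k$ times, then $00$ and $11$ each occur $a-k$ times. So
\[
D_a=\sum_{k=0}^a\frac{(2a-k)!}{(a-k)!\,(a-k)!\,k!}.
\]
Take the term $k=\lfloor\theta a\rfloor$ with $\theta=1-1/\sqrt2$, which satisfies $(1-\theta)^2=\theta(2-\theta)$. Stirling's formula gives
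\[
\liminf_{a\to\infty}D_a^{1/a}\ \ge\ \frac{(2-\theta)^{2-\theta}}{(1-\theta)^{2-2\theta}\,\theta^\theta}
=\Bigl(\frac{2-\theta}{1-\theta}\Bigr)^2=(1+\sqrt2)^2 .
\]
Taking fourth roots, $\gamma\ge\sqrt{1+\sqrt2}$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Amenta, N., and G. M. Ziegler (1999). Deformed products and maximal shadows of polytopes. \emph{Contemporary Mathematics} 223, 57--90.
\item Bini, D. (1980). Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo} 17, 87--97.
\item Bishop, D. T., M. Broom, and R. Southwell (2020). Chris Cannings: A life in games. \emph{Dynamic Games and Applications} 10, 591--617.
\item Bishop, D. T., and C. Cannings (1976). Models of animal conflict. \emph{Advances in Applied Probability} 8, 616--621.
\item Bomze, I. M., and W. Schachinger (2020). Constructing patterns of (many) ESSs under support size control. \emph{Dynamic Games and Applications} 10, 618--640.
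\item Bomze, I. M., W. Schachinger, and R. Ullrich (2018). The complexity of simple models: A study of worst and typical hard cases for the standard quadratic optimization problem. \emph{Mathematics of Operations Research} 43, 651--674.
\item Broom, M. (2000). Bounds on the number of ESSs of a matrix game. \emph{Mathematical Biosciences} 167, 163--175.
\item Broom, M., C. Cannings, and G. T. Vickers (1993). On the number of local maxima of a constrained quadratic form. \emph{Proceedings of the Royal Society of London A} 443, 573--584.
\item Coppersmith, D., and S. Winograd (1990). Matrix multiplication via arithmetic progressions. \emph{Journal of Symbolic Computation} 9, 251--280.
\item Haigh, J. (1975). Game theory and evolution. \emph{Advances in Applied Probability} 7, 8--11.
\item Ickstadt, C., T. Theobald, and B. von Stengel (2026). Equilibrium numbers in non-square bimatrix games. arXiv:2609.24878.
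\item Keiding, H. (1997). On the maximal number of Nash equilibria in an $n\times n$ bimatrix game. \emph{Games and Economic Behavior} 21, 148--160.
\item Maynard Smith, J., and G. R. Price (1973). The logic of animal conflict. \emph{Nature} 246, 15--18.
\item McMullen, P. (1970). The maximum numbers of faces of a convex polytope. \emph{Mathematika} 17, 179--184.
\item Murty, K. G. (1980). Computational complexity of parametric linear programming. \emph{Mathematical Programming} 19, 213--219.
\item Selten, R. (1980). A note on evolutionarily stable strategies in asymmetric animal conflicts. \emph{Journal of Theoretical Biology} 84, 93--101.
\item Vickers, G. T., and C. Cannings (1988). Patterns of ESS's I. \emph{Journal of Theoretical Biology} 132, 387--408.
\item von Stengel, B. (1999). New maximal numbers of equilibria in bimatrix games. \emph{Discrete and Computational Geometry} 21, 557--568.
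\end{list}

\end{document}
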